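\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Pn}{\mathbb P(\mathbb C^{n+1})}
\newcommand{\Hd}{\mathcal H_{(d)}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\CY}{\mathcal Y}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}

\title{A subexponential bound for the Shub--Smale starting pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
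\begin{abstract}
Shub and Smale conjectured in 1994 that the linear homotopy from the system $(X_0^{d_i-1}X_i)_{i\le n}$ and its zero $(1,0,\ldots,0)$ solves a random polynomial system in average polynomial time. The available bound for this path is proportional to the B\'ezout number, which gives the conjecture for degrees at least $n^{1+\eps}$. We prove that if all degrees lie between $\log^9n$ and $n^2$, then the average condition length is $O(\sqrt N\exp(n^{2/3}\log^{17}n))$, where $N$ is the input size. The bound holds for every well--conditioned starting pair. In particular, the conjecture is true for equal degrees $d\ge n^{2/3}\log^{18}n$. The case of small degrees remains open.
\end{abstract}
\maketitle

\section{Introduction}

A homotopy method solves a polynomial system $f$ by moving a system $g$ towards $f$ and carrying a known zero $\zeta_0$ of $g$ along the way. We consider $n$ homogeneous equations in $n+1$ complex unknowns, of degrees $d_1,\ldots,d_n$. We write $d=\max d_i$, $\CD=d_1\cdots d_n$ for the B\'ezout number, and $N$ for the number of coefficients.

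The cost of following a given path is well understood. For the segment from $g$ to $f$, a certified method needs at most $\lceil71d^{3/2}\mathcal C_0\rceil$ Newton steps, where $\mathcal C_0$ is the length of the path of pairs (system, zero) in the condition metric \cite{Shub,Bel}. Beltr\'an and Leykin \cite{BL2} carried this analysis over to rational arithmetic. What remains is to know how large $\mathcal C_0$ is. Let $h_s$ be the arc of great circle from $g/\|g\|$ to $f/\|f\|$, parametrized by arc length, let $\zeta_s$ be the continuation of $\zeta_0$, and let $\mu$ be the condition number. Then $\mathcal C_0\le\sqrt2\int\mu(h_s,\zeta_s)^2ds$. The quantity that we study is
\[
\CA(g,\zeta_0)=\E\int\mu(h_s,\zeta_s)^2\,ds,
\]
where $f$ is Gaussian or, equivalently, uniform in the unit sphere of systems.

Shub and Smale \cite{ShSm} conjectured that the average complexity is polynomial in $N$ for the pair
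\begin{equation}\label{eq:pair}
g=\big(X_0^{d_1-1}X_1,\ldots,X_0^{d_n-1}X_n\big),\qquad\zeta_0=(1,0,\ldots,0).
\end{equation}
It is now customary to multiply the $i$--th equation by $\sqrt{d_i}$. Our results apply to both versions, since both have $\mu(g,\zeta_0)\le\sqrt{nd}$. The conjecture is supported by experiments \cite{BL1} and is listed as open in \cite{BL2,BS}.

The usual way to bound the cost of one path is to average over all $\CD$ paths. This works when the starting zero is a typical zero of $g$. In (\ref{eq:pair}) it is the only regular zero, and the same method charges our path with the cost of all the others. The resulting estimate is a routine consequence of the smoothed analysis in \cite{BC}. We know of no better published bound for this pair.

\begin{theorem}\label{th:bezout}
If $d\ge2$ and $\mu(g,\zeta_0)\le(nd)^{10}$, then $\CA(g,\zeta_0)\le(nd)^{O(1)}\sqrt N\,\CD$.
\end{theorem}

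This is polynomial in $N$ if $d\ge n^{1+\eps}$. For equal degrees $d=n$ it is $N^{\Theta(\log\log N)}$, and for $d=n^{3/4}$ it is $N^{\Theta(n^{1/4})}$. Our main result replaces the B\'ezout number by a subexponential factor.

\begin{theorem}[Main]\label{th:main}
There is a universal constant $C$ with the following property. Assume that $d\ge2$ and that $\log^9n\le d_i\le n^2$ for every $i$. Then every starting pair with $\mu(g,\zeta_0)\le(nd)^{10}$ satisfies
\[
\CA(g,\zeta_0)\le C\sqrt N\,\exp\big(n^{2/3}\log^{17}n\big).
\]
\end{theorem}

\begin{corollary}\label{cor:conj}
The Shub--Smale conjecture holds for all lists of degrees with
\[
\min d_i\ge\log^9n,\qquad \max d_i\ge n^{2/3}\log^{18}n.
\]
For these lists, $\CA(g,\zeta_0)\le N^{O(1)}$ whenever $\mu(g,\zeta_0)\le(nd)^{10}$. If moreover $d\le n^2$, then both $\CA(g,\zeta_0)$ and the average of $\mathcal C_0$ equal $N^{1/2+o(1)}$ as $n\to\infty$.
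\end{corollary}

Nothing is assumed about the other zeros of $g$. We do not settle the whole conjecture. For equal degrees between $\log^9n$ and $n^{2/3}$ our bound is subexponential but not polynomial in $N$, and for bounded degrees we do not improve Theorem \ref{th:bezout}. The results are asymptotic, and we have not optimized the powers of $\log n$.

The proof reveals $f$ in stages, as a sum of independent Gaussian systems of decreasing size. The part not yet revealed can change the branch followed by the path only near almost singular points. We measure the set of such points along a path by its \emph{rank}, the number of them that can be perturbed independently. Paths of rank less than $m$ admit only $\exp(m\,n^{1/3+o(1)})$ descriptions, so a union bound over these descriptions is affordable. Each new stage first allows us to double the length of the time intervals on which all paths have rank $O(n^2)$. Once the whole homotopy is covered, each new stage halves the rank of our path. There are $n^{1/3+o(1)}$ stages, and each costs a factor $\exp(n^{1/3+o(1)})$.

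\subsection{Previous works and historical remarks}
Shub and Smale \cite{ShSm} proved that good starting pairs exist. Beltr\'an and Pardo \cite{BP} showed that a random pair is good and can be sampled efficiently, and the average condition length for that pair was reduced to $(nd)^{O(1)}\sqrt N$ in \cite{ABBCS}. Corollary \ref{cor:conj} gives the same power of $N$ for a fixed pair.

B\"urgisser and Cucker \cite{BC} bounded the average cost from a fixed $g$ in terms of the largest condition number among all the zeros of $g$. This number is infinite for (\ref{eq:pair}). Lairez solved Smale's 17th problem deterministically by extracting a random starting pair from the input \cite{La1}, and found shorter paths of a different kind \cite{La2}. These algorithms do not follow the path of the conjecture. The closest analogue of our problem is the Newton homotopy studied by Armentano and Shub \cite{AS}, whose bound is also polynomial in $N$ and $\CD$.

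Two ideas below come from other subjects. Beating a union bound over all initial states by many independent unlikely events is the rank argument from the smoothed analysis of local search \cite{ER,ABPW}. Our covering estimates are versions of those of Vitushkin and Yomdin \cite{YC}; we prove them in the form that we need.

\section{Technical background}

\subsection{The vector space of polynomial systems}\label{sec:space}
Let $\Hd$ be the space of systems, with the Bombieri--Weyl norm $\|\cdot\|$. This norm is unitarily invariant and satisfies $\|PQ\|\le\|P\|\,\|Q\|$ for homogeneous polynomials. Points of $\Pn$ are represented by unit vectors, and distances in $\Pn$ are Riemannian. We put $\|h\|_\infty=\max_x\|h(x)\|\le\|h\|$. We write $\poly$ for any quantity bounded by $(nd)^{O(1)}$. All implied constants are universal.

Let $J(h,x)=Dh(x)|_{x^\perp}$, with singular values $\sigma_1\le\cdots\le\sigma_n$, and let $\sigma=\sigma_1$. The \emph{chart} of $h$ at $y$ is the map $z\mapsto h(y+z)$ on $y^\perp$. For $\|z\|\le1/d$, Cauchy's estimates bound its first two derivatives by $\poly\|h\|_\infty$. If $x$ is the class of $y+z$, then $\|h(y+z)\|$ and $\|h(x)\|$ agree up to a factor $2$. The singular values of the derivative of the chart and those of $J(h,x)$ agree up to a factor $4$ and an additive error $4d\|h(x)\|$. The functions $\|h(x)\|$ and $\sigma_i(h,x)$ are Lipschitz in $x$, with constant $\poly\|h\|_\infty$.

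The letter $\xi$ denotes a standard complex Gaussian system, with density proportional to $e^{-\|h\|^2}$. For fixed $x$, the vector $\xi(x)$ and the matrix $J(\xi,x)$ are independent. Their entries are independent, with variance $1$ and $d_i$ (in row $i$) respectively. Bernstein's inequality on great circles and a net of mesh $1/(2d)$ give
\begin{equation}\label{eq:sup}
\Prob(\|\xi\|_\infty>t)\le e^{-t^2/10}\qquad\text{for }t\ge C\sqrt{n\log 2d}.
\end{equation}
The same bound holds for centered Gaussian systems whose covariance is at most the identity. We will often \emph{split} $\xi$. If $\Gamma:\C^p\to\Hd$ is linear with norm at most $1$, then $\xi$ has the law of $\xi_*+\Gamma\gamma$, where $\gamma$ is standard Gaussian and $\xi_*$ is an independent Gaussian with covariance $\mathrm{Id}-\Gamma\Gamma^*$.

\subsection{The condition number}
The condition number is $\mu(h,x)=\|h\|\,\|J(h,x)^{-1}\mathrm{Diag}(\sqrt{d_i})\|$. Thus
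\[
\|h\|/\sigma(h,x)\le\mu(h,x)\le\sqrt d\,\|h\|/\sigma(h,x).
\]
The next lemma is a local form of the smoothed analysis of \cite{BC}.

\begin{lemma}\label{lem:rice}
Let $h\in\Hd$, let $s>0$, and let $U\subseteq\Pn$ be a Borel set. If $Z_U$ is the set of zeros of $h+s\xi$ in $U$, then
\[
\E\sum_{x\in Z_U}\sigma(h+s\xi,x)^{-3}\le2n^{3/2}s^{-3}\,\E\#Z_U.
\]
\end{lemma}
\begin{proof}
Let $J=J(h+s\xi,x)$, and let $p(x)$ be the density of $(h+s\xi)(x)$ at $0$. By the Kac--Rice formula \cite{AW}, the two expectations are the integrals over $U$ of $p(x)\E(|\det J|^2\sigma^{-3})$ and $p(x)\E|\det J|^2$. Let $t_i$ be the distance from row $i$ of $J$ to the span of the other rows. Since $\|J^{-1}\|_F^2=\sum t_i^{-2}$, we have $\sigma^{-3}\le\sqrt n\sum t_i^{-3}$. Given the other rows, $|\det J|$ is a constant times $t_i$, and $t_i$ is the modulus of a complex Gaussian of variance at least $s^2$. Hence $\E t_i^{-1}\le2/s\le2s^{-3}\E t_i^2$. Summing over $i$ proves the lemma.
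\end{proof}

\subsection{The cost of the linear homotopy}\label{sec:cost}
Fix a pair as in Theorem \ref{th:bezout}, scaled so that $\|g\|=1$. For any system $h$ we write
\[
h_\tau=h+\tau g.
\]
The homotopy is then $f_\tau$, with $\tau$ decreasing from $\infty$ to $0$. Almost surely no $f_\tau$ with $\tau\ge0$ has a singular zero, and $\zeta_0$ continues to a zero $\zeta(\tau)$ of $f_\tau$. Arc length on the sphere satisfies $ds\le\|f\|\,\|f_\tau\|^{-2}d\tau$, so
\[
\CA(g,\zeta_0)\le d\,\E\Big(\|f\|\int_0^\infty\sigma(f_\tau,\zeta(\tau))^{-2}d\tau\Big).
\]

We have $\sigma(g,\zeta_0)\ge(nd)^{-10}$. By the inverse function theorem, the following holds for a large universal constant $\kappa$. If $\tau\ge(nd)^\kappa\max(1,\|h\|_\infty)$, then $h_\tau$ has a unique zero within $(nd)^{-\kappa/2}$ of $\zeta_0$. This \emph{initial zero} depends continuously on $(h,\tau)$, and $\sigma\ge\tau(nd)^{-11}$ there. Put
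\[
T=(nd)^{2\kappa},\qquad X=\|f\|\int_0^T\sigma(f_\tau,\zeta(\tau))^{-2}d\tau .
\]
Since $\E\|f\|^6=O(N^3)$, H\"older's inequality gives, for every event $\CE$,
\begin{equation}\label{eq:holder}
\E(X1_\CE)\le\poly\sqrt N\,\Prob(\CE)^{1/6}\Big(\E\,1_\CE\int_0^T\sigma(f_\tau,\zeta(\tau))^{-3}d\tau\Big)^{2/3}.
\end{equation}
Lemma \ref{lem:rice} with $U=\Pn$ turns this into
\begin{equation}\label{eq:crude}
\E(X1_\CE)\le\poly\sqrt N\,\CD\,\Prob(\CE)^{1/6}.
\end{equation}

For fixed $\tau\ge T$, the point $\zeta(\tau)$ is the initial zero unless $\|f\|_\infty>\tau(nd)^{-\kappa}$. By (\ref{eq:sup}) and the same use of H\"older's inequality,
\[
\E\big(\|f\|\,\sigma(f_\tau,\zeta(\tau))^{-2}\big)\le\poly\sqrt N\Big(\tau^{-2}+\CD\exp\big(-\tau^2(nd)^{-2\kappa}/60\big)\Big).
\]
Integrating over $\tau\ge T$ and using $\CD\le d^n$, we get
\begin{equation}\label{eq:reduction}
\CA(g,\zeta_0)\le\poly\sqrt N+d\,\E X.
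\end{equation}
Inequalities (\ref{eq:crude}) and (\ref{eq:reduction}) prove Theorem \ref{th:bezout}.

\section{Independent singularities}

From now on the hypotheses of Theorem \ref{th:main} are in force, so $\poly=n^{O(1)}$. We also assume that $n$ is larger than a universal constant. This omits finitely many lists of degrees, which are covered by Theorem \ref{th:bezout}.

\subsection{Some constants}
Let $\lambda=\log n$, $\ell=n^{1/3}$ and $\eps_t=\exp(-\ell\lambda^t)$. Every fixed power of $\eps_t/\poly$ is much larger than $\eps_{t+1}$, and we use this without comment. Put
\[
r=\lceil\ell\lambda\rceil,\qquad j=\lceil3\lambda\rceil,\qquad\rho_0=\eps_0,\qquad\rho_1=\rho_0^5,\qquad\theta=\rho_1^{2j},
\]
\[
\rho=\eps_2,\qquad w=\eps_4,\qquad K=1/\eps_6,\qquad K_*=1/\eps_8 .
\]
Let $M$ be the power of two in $[n^2,2n^2)$. Note that $M<2^j<n^{2.1}$. We write $B(y)$ for the closed ball of radius $\rho$ about $y$. A system is \emph{bounded} if $\|\cdot\|_\infty\le n^3$. By (\ref{eq:sup}), $\xi$ is bounded except with probability $e^{-n^5}$.

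\subsection{Singularities and spans}
\begin{definition}
A \emph{$\delta$--singularity} of $b\in\Hd$ is a pair $(\tau,x)\in[0,T]\times\Pn$ with $\|b_\tau(x)\|\le\delta$ and $\sigma(b_\tau,x)\le\delta$. We say that it lies in a set if $x$ does.

A bounded system $a$ is \emph{tame} if $\sigma_{r+1}(a_\tau,x)>\rho_0$ whenever $\tau\in[0,T]$ and $\|a_\tau(x)\|\le\rho_0$.
\end{definition}

\begin{definition}
Let $Y=(y_1,\ldots,y_m)$ be a sequence in $\Pn$. Its \emph{span} $\langle Y\rangle$ is the set of points $y$ such that $|P(y)|<\theta$ for every form $P$ of degree $j$ with $\|P\|\le1$ that vanishes on $Y$. The sequence is \emph{independent} if $y_i\notin\langle y_1,\ldots,y_{i-1}\rangle$ for every $i$.
\end{definition}

The span contains $Y$ and grows with $Y$, and the empty sequence has empty span.

\subsection{The main technical tool}
The following theorem says that spans contain few relevant points, and that singularities at independent points are unlikely to occur together.

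\begin{theorem}\label{th:tool}
Let $\xi$ be a standard Gaussian system.
\begin{enumerate}
\item If $1/2\le s\le1$, then $s\xi$ is tame except with probability $e^{-n\lambda^2}$.
\end{enumerate}
Now let $a$ be tame.
\begin{enumerate}\setcounter{enumi}{1}
\item If $\|b-a\|_\infty\le\rho_1$ and $\tau\in[0,T]$, then every ball $B(y)$ contains at most $K$ zeros of $b_\tau$ with $\sigma\ge e^{-n^2}$.
\item Let $b=a+\rho_0^6\xi$ and let
\[
Z=\{x:\|b_\tau(x)\|\le w\text{ for some }\tau\in[0,T]\}.
\]
Except with probability $e^{-n^2}$, every $\rho$--separated subset of $Z$ has at most $K$ points in each ball of radius $\rho_1$, and at most $K$ points in the span of each sequence of length at most $M$.
\item Let $\|b-a\|_\infty\le\rho_1/2$, $e^{-n}\le s\le\rho$ and $\eta\in\{\eps_7,\eps_9\}$. Let $y_1,\ldots,y_m$ be independent, with $1\le m\le M$. The probability that $b+s\xi$ has an $\eta s$--singularity in each of $B(y_1),\ldots,B(y_m)$ is at most $\eta^{m/3}$.
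\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:tool}. It is the only place where the lower bound on the degrees is used.

\section{A combinatorial description of the homotopy path}

\subsection{Revealing the target system in stages}
Define
\[
s_1=\rho_0^6,\qquad s_2=w^2,\qquad\delta_2=\eps_7s_2,\qquad\beta=\rho^2\delta_2,\qquad s_3=\rho\beta,
\]
\[
\delta_\nu=\eps_9s_\nu,\qquad s_{\nu+1}=\rho\,\delta_\nu\qquad(\nu\ge3).
\]
Let $R$ be the least integer with $T/2^R\le\beta/4$, and let $\Lambda=R+4+\log_2M$. Then $R=O(\ell\lambda^7)$ and
\begin{equation}\label{eq:last}
s_\Lambda\ge\exp\big(-O(\ell^2\lambda^{16})\big)\ge e^{-n}.
\end{equation}
Choose $s_0\in[1/2,1]$ with $\sum_{\nu=0}^\Lambda s_\nu^2=1$. With independent standard Gaussian systems $\xi_\nu$, we write
\[
b^\nu=s_0\xi_0+\cdots+s_\nu\xi_\nu,\qquad f=b^\Lambda.
\]

\emph{Stage $\nu$} reveals $\xi_\nu$. It \emph{succeeds} if $\xi_\nu$ is bounded and a further property, specified below, holds. In discussing a stage we fix the earlier systems $\xi_i$ and assume that the earlier stages succeeded.

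At stage $0$ we require that $a=b^0$ be tame. All later $b^\nu$ then satisfy $\|b^\nu-a\|_\infty\le\rho_1/2$. At stage $1$ we require the conclusion of Theorem \ref{th:tool}(3) for $b^1$. Let $\CN$ be a maximal $\rho$--separated subset of the corresponding set $Z$. The balls $B(y)$, $y\in\CN$, cover $Z$, and $\#\CN\le(C/\rho)^{2n}\le e^{n^2}$.

\subsection{Clusters}
Divide $[0,T]$ into $2^R$ equal closed intervals, called \emph{steps}, and number them from $T$ towards $0$. Let $\tau_i$ be the time at which step $i$ begins. The \emph{clusters of step $i$} are the connected components of
\[
\{x:\|b^2_{\tau_i}(x)\|\le\beta\}.
\]
If $\xi_2$ is bounded, they are contained in $Z$. For $y,y'\in\CN$, write $y\sim y'$ if some cluster of some step meets both $B(y)$ and $B(y')$. The property required at stage $2$ is the following.

\begin{lemma}\label{lem:clusters}
Except with probability $e^{-n^2}$, every $y\in\CN$ satisfies $y\sim y'$ for at most $K^4$ points $y'\in\CN$.
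\end{lemma}
\begin{proof}
Call $y\in\CN$ \emph{marked} if $B(y)$ contains a $\delta_2$--singularity of $b^2$. Join two marked points when their distance is at most $4\rho$. Suppose that a component of this graph has more than $K$ vertices. A span contains at most $K$ points of $\CN$, so it cannot contain the component. Starting from any vertex, we can therefore build an independent sequence $y_1,\ldots,y_M$ of marked points in which $y_{i+1}$ is within $4\rho$ of $\CN\cap\langle y_1,\ldots,y_i\rangle$. There are at most $e^{n^2}K^{2M}$ independent sequences of this form, and their list does not depend on $\xi_2$. By Theorem \ref{th:tool}(4), each consists of marked points with probability at most $\eps_7^{M/3}$. So, except with probability $e^{-n^2}$, the system $\xi_2$ is bounded and all components have at most $K$ vertices.

Let $Q$ be a cluster of step $i$. Suppose that some $x\in Q$ has no $\delta_2$--singularity within distance $\rho$, and let $F$ be the chart of $b^2_{\tau_i}$ at $x$. Then $\|DF(z)^{-1}\|\le8/\delta_2$ wherever $\|z\|\le\rho/2$ and $\|F(z)\|\le10\beta$. Lifting the rays from $F(0)$ gives a holomorphic inverse of $F$ on the ball of radius $5\beta$ about $F(0)$, with image within $40\rho^2$ of $0$. On the boundary of that image $\|F\|\ge3\beta$, so $Q$ cannot cross it. Hence $Q$ has diameter less than $\rho$.

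Otherwise every point of $Q$ is within $2\rho$ of a marked point, because the $\delta_2$--singularities of $b^2$ lie in $Z$. As $Q$ is connected, these marked points belong to one component. Thus $y\sim y'$ implies that $y$ and $y'$ are within $3\rho$ of each other, or within $3\rho$ of two vertices of one component. Given $y$, this leaves at most $K+K^3$ choices for $y'$.
\end{proof}

\subsection{Paths and their rank}
Let $3\le\nu<\Lambda$, with $\xi_\nu$ bounded. A \emph{$\nu$--path} is a continuous curve $x(\tau)$, defined on a run of consecutive steps, such that $h_\tau(x(\tau))=0$ for one fixed system $h$ with
\[
\|h-b^\nu\|_\infty\le\sqrt\rho\,\delta_\nu .
\]
Such a system satisfies $\|h-b^2\|_\infty\le\beta/4$. Hence during each step the path stays in one cluster of that step, which we say it \emph{visits}.

A cluster of step $i$ is \emph{$\nu$--critical} if it contains a $\delta_\nu$--singularity of $b^\nu$ whose time belongs to step $i$. The \emph{trace} of a $\nu$--path is the set of $y\in\CN$ such that $B(y)$ contains such a singularity from one of the visited clusters. Every visited critical cluster contributes at least one point to the trace. The \emph{rank} of the path is the greatest length of an independent sequence in its trace.

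If $\xi_{\nu+1}$ is bounded, a $\delta_{\nu+1}$--singularity of $b^{\nu+1}$ is a $\delta_\nu$--singularity of $b^\nu$. Consequently:
\begin{equation}\label{eq:nested}
\text{a $(\nu+1)$--path is a $\nu$--path, and its new trace is contained in its old trace.}
\end{equation}

The next lemma expresses that a path has no freedom between two critical clusters.

\begin{lemma}\label{lem:succ}
For each $y\in\CN$ there is a set $\CS_\nu(y)\subseteq\CN$ of at most $\sqrt{K_*}$ points, determined by $\xi_0,\ldots,\xi_\nu$, with the following property. Suppose that at step $i$ a $\nu$--path visits a cluster meeting $B(y)$. Let $i'$ be the first later step at which it visits a $\nu$--critical cluster, or its last step if there is none. Then $\CS_\nu(y)$ contains every $y'\in\CN$ whose ball meets a cluster visited at one of the steps $i,\ldots,i'$.
\end{lemma}
\begin{proof}
The clusters visited at steps $i$ and $i+1$ share a point. So the balls that meet them have centers reached from $y$ by at most two applications of $\sim$. There are at most $K^8$ such centers. This settles the case $i'\le i+1$.

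Otherwise the clusters visited at steps $i+1,\ldots,i'-1$ are not critical. Move the system $h$ of the path along the segment to $b^\nu$. At the times of these steps, every zero of a system of the segment in the visited cluster has $\sigma>\delta_\nu/2$, since it would otherwise give a $\delta_\nu$--singularity of $b^\nu$. A zero that moves continuously cannot leave its cluster. By the implicit function theorem and compactness, this part of the path therefore deforms into a path of regular zeros of $b^\nu$ that visits the same clusters. For the same reason, its endpoint at time $\tau_{i'}$ stays in the same cluster of step $i'$.

The new path is determined by its first point. That point is a zero of $b^\nu_{\tau_{i+1}}$ with $\sigma>\delta_\nu\ge e^{-n^2}$, in one of the $K^8$ balls above. By Theorem \ref{th:tool}(2), there are at most $2^RK^9$ choices for $i$ and this zero. Continue each such zero for as long as it is regular. This determines at most $2^R$ clusters, and each of them meets at most $K^4$ balls. In all we have listed at most $K^8+4^RK^{13}=\exp(O(\ell\lambda^7))$ centers.
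\end{proof}

\begin{lemma}\label{lem:code}
Let $y_0\in\CN$ and $1\le m\le M$. There are a family $\CY$ of at most $K_*^m$ sequences of length less than $m$, and a union $U$ of at most $K_*^{m+1}$ balls $B(y)$, both determined by $y_0,m$ and $\xi_0,\ldots,\xi_\nu$, with the following property. Every $\nu$--path of rank less than $m$ whose first cluster meets $B(y_0)$ lies in $U$, and its trace is contained in $\langle Y\rangle$ for some $Y\in\CY$.
\end{lemma}
\begin{proof}
For a sequence $Y$ of length less than $m$, let $\CS[Y]$ be the union of the sets $\CS_\nu(y)$ over $y\in\{y_0\}\cup(\CN\cap\langle Y\rangle)$. It has at most $(K+1)\sqrt{K_*}\le K_*/2$ points. Let $\CY$ consist of the sequences $(y_1,\ldots,y_t)$, $0\le t<m$, with $y_{i+1}\in\CS[y_1,\ldots,y_i]$ for all $i<t$. Let $U$ be the union of the balls centered at the points of the sets $\CS[Y]$, $Y\in\CY$. The bounds on their sizes are immediate.

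Given a path, list the points of its trace in the order of the steps that contribute them. Keep a point when it is not in the span of those already kept. The resulting sequence $Y$ is independent, so its length is less than $m$, and its span contains the trace.

Suppose that $y_{i+1}$ is contributed by a cluster $Q$. If the path visited a critical cluster before $Q$, then the last such cluster contributed a point $y\in\langle y_1,\ldots,y_i\rangle$, and Lemma \ref{lem:succ} gives $y_{i+1}\in\CS_\nu(y)$. If it did not, then $y_{i+1}\in\CS_\nu(y_0)$. Hence $Y\in\CY$. The same argument, applied to any visited cluster $Q$, shows that $Q$ is covered by balls centered in $\CS[Y]$.
\end{proof}

\section{Complexity analysis}

\subsection{Doubling the time interval}
At stage $\nu$, for $3\le\nu\le R+3$, we require that
\begin{equation}\label{eq:double}
\text{every $\nu$--path defined on $2^{\nu-3}$ steps has rank less than $M$.}
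\end{equation}

\begin{lemma}\label{lem:double}
Each of these stages fails with probability at most $e^{-n^2}$.
\end{lemma}
\begin{proof}
Assume that $\xi_\nu$ is bounded and that (\ref{eq:double}) fails. Then there is an independent sequence of $M$ points of $\CN$, all in one trace, whose balls contain $\delta_\nu$--singularities of $b^\nu$. We show that this sequence belongs to a list of at most $K_*^{4M}$ sequences, fixed before $\xi_\nu$ is revealed.

If $\nu=3$, the path visits a single cluster, and there are at most $e^{n^2}K^{4M}$ possibilities. If $\nu>3$, cut the path in two halves. By (\ref{eq:nested}) and the previous stage, each half is a $(\nu-1)$--path of rank less than $M$. Apply Lemma \ref{lem:code} to each half, allowing all choices of $y_0$. The trace is contained in $\langle Y\rangle\cup\langle Y'\rangle$ for one of at most $(e^{n^2}K_*^M)^2$ pairs $(Y,Y')$. Each pair leaves at most $(2K)^M$ sequences. This proves the bound on the list.

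By Theorem \ref{th:tool}(4), the probability of failure is at most $K_*^{4M}\eps_9^{M/3}+e^{-n^5}\le e^{-n^2}$.
\end{proof}

\subsection{Halving the rank}
Now we use that our path has a known beginning. The initial zero of $b^2_T$ lies in a cluster $Q_0$ of the first step. Fix $y_0\in\CN$ such that $B(y_0)$ meets $Q_0$. For $m=M,M/2,\ldots,1$, put $\nu(m)=R+3+\log_2(M/m)$. At stage $\nu(m)$ we require that
\begin{equation}\label{eq:halve}
\text{every $\nu(m)$--path on $[0,T]$ whose first cluster is $Q_0$ has rank less than $m$.}
\end{equation}
For $m=M$ this is part of (\ref{eq:double}). Let $\CE_m$ be the event that all stages up to $\nu(m)$ succeed.

\begin{lemma}\label{lem:halve}
For $m\ge2$ we have $\Prob(\CE_m\setminus\CE_{m/2})\le K_*^{-12m}$.
\end{lemma}
\begin{proof}
Assume that $\CE_m$ holds and that $\xi_{\nu(m/2)}$ is bounded. By (\ref{eq:nested}) and Lemma \ref{lem:code}, an independent sequence of length $m/2$ that violates (\ref{eq:halve}) at the new stage belongs to a list of at most $K_*^mK^{m/2}$ sequences, fixed in advance. By Theorem \ref{th:tool}(4), the probability of failure is at most $K_*^mK^{m/2}\eps_9^{m/6}+e^{-n^5}\le K_*^{-12m}$.
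\end{proof}

\subsection{The cost of a path of small rank}
Let $\mathcal B$ be the event that $\xi_0,\ldots,\xi_\Lambda$ are all bounded.

\begin{lemma}\label{lem:moment}
For $m=M,M/2,\ldots,1$,
\[
\E\,1_{\CE_m\cap\mathcal B}\int_0^T\sigma(f_\tau,\zeta(\tau))^{-3}d\tau\le\poly\cdot s_\Lambda^{-3}K_*^{m+2}.
\]
\end{lemma}
\begin{proof}
Let $\nu=\nu(m)<\Lambda$. On $\CE_m\cap\mathcal B$ we have $\|f-b^\nu\|_\infty\le2n^3\rho\,\delta_\nu$, so $\zeta(\tau)$ is a $\nu$--path on $[0,T]$. The initial zeros at time $T$ of the systems between $b^2$ and $f$ form a curve along which $\|b^2_T\|\le\beta$. Hence the first cluster of this path is $Q_0$. By (\ref{eq:halve}), the path lies in the set $U$ of Lemma \ref{lem:code}, which does not depend on $\xi_\Lambda$.

Fix bounded $\xi_0,\ldots,\xi_{\Lambda-1}$ for which $\CE_m$ holds, and fix $\tau$. When $\xi_\Lambda$ is bounded, Theorem \ref{th:tool}(2) shows that $U$ contains at most $KK_*^{m+1}$ zeros of $f_\tau$ with $\sigma\ge e^{-n^2}$. By Lemma \ref{lem:rice} and (\ref{eq:last}), the expected number of zeros with smaller $\sigma$ is at most $\poly\cdot e^{-3n^2}s_\Lambda^{-3}\CD\le1$. Unbounded $\xi_\Lambda$ contribute at most $e^{-n^5}\CD\le1$. So the expected number of zeros in $U$ is at most $K_*^{m+2}$. Apply Lemma \ref{lem:rice} to $U$ and integrate over $\tau$.
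\end{proof}

\section{Proof of Theorem \ref{th:main} and Corollary \ref{cor:conj}}

By Theorem \ref{th:tool} and Lemmas \ref{lem:clusters} and \ref{lem:double}, the complement of $\CE_M\cap\mathcal B$ has probability at most $2e^{-n\lambda^2}$. Since $\CD\le e^{2n\lambda}$, inequality (\ref{eq:crude}) shows that it contributes at most $\sqrt N$ to $\E X$.

The event $\CE_M\cap\mathcal B$ is the union of $\CE_1\cap\mathcal B$ and the events $(\CE_m\setminus\CE_{m/2})\cap\mathcal B$ for $m\ge2$. From (\ref{eq:holder}) and Lemmas \ref{lem:halve} and \ref{lem:moment},
\[
\E X\le\poly\sqrt N\,s_\Lambda^{-2}\Big(K_*^2+\sum_{m\ge2}K_*^{-2m}K_*^{2(m+2)/3}\Big)\le\sqrt N\exp\big(O(\ell^2\lambda^{16})\big),
\]
where the last step is (\ref{eq:last}). Together with (\ref{eq:reduction}), this proves Theorem \ref{th:main}.

For the corollary, recall that $N\ge\binom{n+d}{n}$. If $d>n^2$, then $N\ge(d/n)^n\ge\CD^{1/2}$, and Theorem \ref{th:bezout} applies. If $n^{2/3}\lambda^{18}\le d\le n^2$, then $N\ge2^{\min(n,d)}$, so Theorem \ref{th:main} gives $\CA(g,\zeta_0)\le N^{1/2+o(1)}$.

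It remains to bound the average of $\mathcal C_0$ from below in this second range. With probability at least $1/2$, the system $f$ is bounded, $\|f\|\ge\sqrt N/2$ and $\|f(\zeta_0)\|\ge1$. Then $\mu(f_\tau,\zeta(\tau))\ge\sqrt N/\poly$ for $T\le\tau\le2T$. As $\zeta(2T)$ is within $(nd)^{-\kappa/2}$ of $\zeta_0$,
\[
\|f_T(\zeta(2T))\|=\tfrac12\|f(\zeta(2T))\|\ge\tfrac14 .
\]
Thus $\zeta(T)$ and $\zeta(2T)$ are at distance at least $1/\poly$. The condition length is at least the integral of $\mu$ along the curve of zeros, so $\mathcal C_0\ge\sqrt N/\poly=N^{1/2-o(1)}$. \qed

\section{Proof of Theorem \ref{th:tool}}\label{sec:tool}

\subsection{Proof of item (1)}
Let $V$ be a $p\times n$ matrix with orthonormal rows. Choose a set $I$ of $p$ columns that maximizes $|\det V_I|$. By Cramer's rule the entries of $V_I^{-1}V$ have modulus at most $1$, so
\begin{equation}\label{eq:maxvol}
\|V_I^{-1}\|=\|V_I^{-1}V\|\le n .
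\end{equation}

If a matrix $J$ has $\sigma_{r+1}\le2\rho_0$, then $\|VJ\|\le2\rho_0$ for some such $V$ with $p=r+1$. By (\ref{eq:maxvol}), there are $r+1$ rows of $J$ that each lie within $2n\rho_0$ of the span of the other $n-r-1$ rows. For $J=J(s\xi+\tau g,x)$, with $(\tau,x)$ fixed, this has probability at most $n^{r+1}(Cn\rho_0)^{2(r+1)^2}$. Independently, $\|(s\xi+\tau g)(x)\|\le2\rho_0$ has probability at most $(C\rho_0)^{2n}$.

If $s\xi$ is bounded but not tame, both events occur at a point of a fixed net in $[0,T]\times\Pn$ with $(\poly/\rho_0)^{2n+1}$ points. Since $r^2\ell\ge n\lambda^2$, the total probability is at most $\exp(O(n\lambda)-(2-o(1))n\lambda^2)+e^{-n^5}$. \qed

\subsection{Reduction to $r$ variables, and proof of item (2)}\label{sec:local}
Let $a$ be tame. A \emph{base point} is a pair $(\tau_0,y)\in[0,T]\times\Pn$ with $\|a_{\tau_0}(y)\|\le\rho_0^4$. Let $J=J(a_{\tau_0},y)$. Take as rows of $V$ the left singular vectors for the $r$ smallest singular values of $J$, and choose $I$ as in (\ref{eq:maxvol}). Write a unit row vector that vanishes on $I$ as $\alpha V+e$, with $e$ orthogonal to the rows of $V$. Then $\|\alpha\|\le n\|e\|$, so $\|e\|\ge1/(n+1)$. It follows that the rows of $J$ outside $I$ form a matrix $J''$ whose least singular value is at least $\rho_0/(n+1)$. Choose unitary coordinates $z=(u,v)\in\C^r\times\C^{n-r}$ in $y^\perp$ with $\ker J''=\{v=0\}$. All these choices depend only on $a$ and the base point.

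Let $\|b-a\|_\infty\le\rho_1$. Write $b=(b',b'')$, where $b'$ consists of the equations in $I$. For complex $\tau$ with $|\tau-\tau_0|\le\rho_0^4$ and $\|z\|\le2\rho_0^2$, the derivative of $b''_\tau(y+z)$ is within $\poly\cdot\rho_0^2$ of $J''$. So for $|\tau-\tau_0|,\|u\|\le\rho_0^4$, the equation $b''_\tau(y+(u,v))=0$ has a unique solution $v=\psi(\tau,u)$ with $\|v\|\le\rho_0^2$. This solution is holomorphic, depends only on $b''$, and satisfies
\begin{equation}\label{eq:psi}
\|D_u\psi\|\le1,\qquad\|\psi\|\le\rho_0^{-2}\big(\|b_{\tau_0}(y)\|+|\tau-\tau_0|+\|u\|\big).
\end{equation}
The \emph{reduced system} is $\varphi(\tau,u)=b'_\tau(y+(u,\psi(\tau,u)))\in\C^r$. It is bounded by $\poly$.

Suppose that $x$ has coordinates $(u,v)$, that $|\tau-\tau_0|,\|(u,v)\|\le4\rho_1$, and that $\delta\le\rho_1$. Then
\begin{align}
\|b_\tau(x)\|\le\delta\quad&\Longrightarrow\quad\|v-\psi(\tau,u)\|,\ \|\varphi(\tau,u)\|\le\delta\rho_0^{-2},\label{eq:red1}\\
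\|b_\tau(x)\|,\ \sigma(b_\tau,x)\le\delta\quad&\Longrightarrow\quad\sigma_1(D_u\varphi(\tau,u))\le\delta\rho_0^{-4}.\label{eq:red2}
\end{align}
The first implication follows from the lower bound on $J''$. For the second, the derivative of the chart at $(u,\psi)$ maps some unit vector $(\dot u,\dot v)$ to a vector of norm at most $\poly\cdot\delta\rho_0^{-2}$. Then $\|\dot v-D_u\psi\,\dot u\|\le\poly\cdot\delta\rho_0^{-3}$. Hence $\|\dot u\|\ge1/2$ and $\|D_u\varphi\,\dot u\|\le\poly\cdot\delta\rho_0^{-3}$.

Let $\tilde\varphi$ be the Taylor polynomial of $\varphi$ of degree $n^3$ at $(\tau_0,0)$. For $|\tau-\tau_0|,\|u\|\le5\rho_1$, it approximates $\varphi$ and its first two derivatives within $e^{-n^3}$.

To prove (2), take $\tau$ and one of the zeros in question as base point. Each of these zeros gives a zero of $\varphi(\tau,\cdot)$ with $\sigma_1(D_u\varphi)\ge e^{-n^2}/4$. The second derivatives of $\varphi$ are bounded by $e^n$. So these zeros are $e^{-2n^2}$--separated, and each is within $e^{-3n^2}$ of a regular zero of $\tilde\varphi(\tau,\cdot)$. By B\'ezout's theorem there are at most $n^{3r}\le K$ of them. \qed

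\subsection{A covering lemma}
Call $A\subset\R^p$, $p=O(r)$, \emph{simple} if it is the image, under a polynomial map of degree $n^{O(1)}$, of a compact subset of $\R^{O(r)}$ defined by $O(r)$ polynomial equations and weak inequalities of degree $n^{O(1)}$. We write $k$ for any quantity bounded by $n^{O(r)}=\exp(O(\ell\lambda^2))$.

A subset of $\R^q$ defined by weak polynomial inequalities whose degrees add up to $\Delta$ has at most $\frac12(2+\Delta)(1+\Delta)^{q-1}$ connected components \cite[Theorem 3]{Mil}. So the intersection of a simple set with a plane parallel to the axes has at most $k$ components.

\begin{lemma}\label{lem:grid}
Let $A\subset\R^p$ be simple.
\begin{enumerate}
\item Fix a cubical grid. For $S\subseteq\{1,\ldots,p\}$, let $G_S$ be the set of grid values $c\in\R^S$ such that $A$ meets the plane $\{x_S=c\}$. Then $A$ meets at most $k\max_S\#G_S$ closed cubes of the grid.
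\item If $\dim A\le p-e$ and $\gamma$ is a standard Gaussian vector, then for all $s,\eps>0$,
\[
\Prob(\operatorname{dist}(s\gamma,A)\le\eps)\le k(\eps/s)^e.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For each cube that meets $A$, choose a face of least dimension that meets $A$. The part of $A$ in this face avoids the boundary of the face. It therefore contains a whole component of the intersection of $A$ with the plane of the face. So each plane contains at most $k$ chosen faces. Each face belongs to at most $2^p$ cubes, and there are $2^p$ sets $S$. This proves (1).

For (2) we may assume $\eps\le s$. Intersect $A$ with a cube of side $3s$, and use a generic translate of the grid of mesh $\eps$. Then $G_S$ is empty for $\#S>p-e$, and $\#G_S\le(Cs/\eps)^{p-e}$ otherwise. By (1), the $\eps$--neighborhood of $A$ has volume at most $ks^p(\eps/s)^e$ in each cube of side $s$. Over a tiling by such cubes, the maxima of the Gaussian density add up to at most $C^ps^{-p}$.
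\end{proof}

\subsection{An interpolation lemma}
A large separated set contains $2^j$ points that can be told apart by polynomials of degree $j$.

\begin{lemma}\label{lem:tree}
Let $p\le n$, $0<\eps\le1$ and $0<\omega\le\eps/(256n)$. Let $E$ be a set of at least $(n/\omega)^{3j}$ points in the closed unit polydisc of $\C^p$, any two of which differ by at least $\eps$ in some coordinate. Then there are, for $1\le\alpha\le2^j$, sets $W_\alpha$ meeting $E$, numbers $\pi_\alpha$ with $|\pi_\alpha|\ge(\eps/4)^j$, and products $P_\alpha$ of $j$ factors $z_l-c$ with $|c|\le\sqrt2$, such that
\[
|P_\alpha-\pi_\alpha|\le n^4\omega\ \text{ on }W_\alpha,\qquad|P_\alpha|\le n^4\omega\ \text{ on }W_{\alpha'}\quad(\alpha'\ne\alpha).
\]
These data belong to a list of at most $\omega^{-5\cdot2^j}$ possibilities that does not depend on $E$.
\end{lemma}
\begin{proof}
We may assume that $E$ is finite. Tile $[-1,1]^2$ by at most $16/\omega^2$ squares of diameter at most $\omega$. For each coordinate $l$, let $c_l$ be the center of a square that contains the $l$--th coordinate of as many points of $E$ as possible. At most one point of $E$ satisfies $|z_l-c_l|<\eps/3$ for all $l$. So for some $l$, a fraction at least $1/(2p)$ of $E$ has $|z_l-c_l|\ge\eps/3$. Hence there are two squares, with centers at distance at least $\eps/4$, each containing the $l$--th coordinate of a fraction at least $\omega^2/(32p)$ of $E$.

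Repeat this in both subsets, $j$ times in all. The size of $E$ ensures that at least three points always remain. We get a binary tree with $2^j$ leaves. Let $W_\alpha$ be the part of the polydisc defined by the $j$ squares on the branch to leaf $\alpha$. At each node of this branch, let $c$ be the center of the square taken and $c'$ that of the other square. Put $P_\alpha=\prod(z_l-c')$ and $\pi_\alpha=\prod(c-c')$. All factors are bounded by $3$. On $W_{\alpha'}$, the factor from the node where the two branches separate is at most $\omega$. The inequalities follow because $j3^j\le n^4$. Each node is described by a coordinate and two squares, which gives at most $256p/\omega^4\le\omega^{-5}$ choices.
\end{proof}

\subsection{Proof of item (3)}
We first show that \emph{the span of a sequence $Y$ of length at most $M$ is covered by $\exp(O(\ell\lambda^2))$ balls of radius $\rho_1$.}

Suppose that it contains $(n+1)(n/\theta)^{3j}$ points that are $\rho_1$--separated. A fraction $1/(n+1)$ of them have the same coordinate of largest modulus, and so lie in the unit polydisc of a standard affine chart. Apply Lemma \ref{lem:tree} with $\eps=\rho_1/n$ and $\omega=\theta$, and homogenize the $P_\alpha$. Since $2^j>M$, some combination $P=\sum c_\alpha P_\alpha$ with $\max|c_\alpha|=1$ vanishes on $Y$. We have $\|P\|\le4^j$. If $|c_\alpha|=1$, then at the unit representative of a point of $W_\alpha$,
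\[
|P|\ge(n+1)^{-j/2}\big((\eps/4)^j-2^jn^4\theta\big)>4^j\theta .
\]
But $W_\alpha$ meets $\langle Y\rangle$. This contradiction proves the claim.

It now suffices to bound the number of $\rho$--separated points of $Z$ in each ball of radius $\rho_1$ by $\exp(O(\ell\lambda^5))$. Every point of $Z$ satisfies $\|b_{\tau_0}(x)\|\le2w$ at some time $\tau_0$ of a grid of mesh $w$. If $\xi$ is bounded, a ball of radius $\rho_1$ containing such a point is within $3\rho_1$ of a point $y$ of a fixed $\rho_1$--net, and $(\tau_0,y)$ is a base point. There are at most $e^{n^2}$ such base points. Fix one, and put
\[
w'=w\rho_0^{-3},\qquad\eps=\rho/n,\qquad A=\{u:\|u\|\le4\rho_1,\ \|\tilde\varphi(\tau_0,u)\|\le w'\}\subset\R^{2r}.
\]
By (\ref{eq:psi}) and (\ref{eq:red1}), $\rho$--separated points with $\|b_{\tau_0}(x)\|\le2w$ give $(\rho/3)$--separated points of $A$. These lie in different cubes of the grid of mesh $\eps$. We show that $A$ meets at most $w^{-4j}$ cubes, except with probability $e^{-3n^2}$. Summing over the $T/w+1$ times then finishes the proof.

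Condition on the equations of $\xi$ outside $I$, which we may assume bounded. This fixes $\psi$. Suppose that $A$ meets more than $w^{-4j}$ cubes. By Lemma \ref{lem:grid}(1), $\#G_S\ge(n/w)^{3j}$ for some $S$. Since $\#G_S\le(C/\eps)^{\#S}$, we have $\#S\ge20$. Choose one point of $A$ over each element of $G_S$, and apply Lemma \ref{lem:tree} with $\omega=w$. We obtain data $(W_\alpha,\pi_\alpha,P_\alpha)$ and grid values $c_\alpha$ such that
\begin{equation}\label{eq:cert}
A\cap W_\alpha\cap\{u_S=c_\alpha\}\ne\emptyset\qquad\text{for all }\alpha .
\end{equation}
For given $S$ there are at most $\big(w^{-5}(C/\eps)^{\#S}\big)^{2^j}\le e^{n^4}$ choices of these data.

Fix one choice. Homogenize $P_\alpha(u)$ to degree $d_i$ with powers of $\langle\cdot,y\rangle$; the result has norm at most $2^j$. We may therefore split the equations of $\xi$ in $I$ as $\xi_*+n^{-5}\sum\gamma_\alpha P_\alpha$, with independent standard Gaussian vectors $\gamma_\alpha\in\C^r$. Then
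\[
\tilde\varphi(\tau_0,u)=\Phi(u)+s\sum_\alpha\gamma_\alpha P_\alpha(u),\qquad s=\rho_0^6n^{-5},
\]
where the polynomial map $\Phi$ is independent of the $\gamma_\alpha$. Except with probability $e^{-n^5}$, all $\|\gamma_\alpha\|$ are at most $n^3$. In that case (\ref{eq:cert}) implies that $-s\pi_\alpha\gamma_\alpha$ is within $2w'$ of
\[
\Phi\big(\{\|u\|\le4\rho_1,\ u_S=c_\alpha\}\big),
\]
a simple set of dimension at most $2r-\#S$. Given $\Phi$, these events are independent. As $s|\pi_\alpha|\ge\exp(-O(\ell\lambda^3))$, Lemma \ref{lem:grid}(2) bounds the probability of each by $kw^{0.9\#S}$. Finally,
\[
w^{-5}(C/\eps)^{\#S}\,kw^{0.9\#S}\le w^{0.8\#S-6}\le w^{10}.
\]
The total probability is at most $4^r\big(w^{10\cdot2^j}+e^{n^4-n^5}\big)\le e^{-3n^2}$. \qed

\subsection{Proof of item (4)}
Write $\eta=\eps_t$ and let $q=\lceil2\lambda^{t-2}\rceil+1$. Then $jq+1\le\lambda^9\le\min d_i$. By independence, there are forms $P_i$ of degree $j$, with $\|P_i\|\le1$ and $|P_i(y_i)|\ge\theta$, that vanish at $y_1,\ldots,y_{i-1}$. For an $n\times(n+1)$ matrix $\gamma$, let $\Gamma_i\gamma$ be the system whose $l$--th equation is
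\[
P_i(x)^q\,\langle x,y_i\rangle^{d_l-jq-1}(\gamma x)_l .
\]
Then $\|\Gamma_i\gamma\|\le\|\gamma\|_F$, so we may split $\xi=\xi_*+m^{-1/2}\sum\Gamma_i\gamma_i$. Put $s'=s/\sqrt m$ and
\[
h^i=b+s\xi_*+s'(\Gamma_1\gamma_1+\cdots+\Gamma_i\gamma_i).
\]
Except with probability $(m+1)e^{-n^5}$, the system $\xi_*$ is bounded and all $\|\gamma_i\|_F\le n^3$. Then $\|h^i-a\|_\infty\le\rho_1$. For $l>i$ we have $|P_l|\le j\rho$ on $B(y_i)$. So $\Gamma_l\gamma_l$ and its derivative are at most $\poly\cdot(j\rho)^{q-1}\le\eta^{3/2}$ on that ball. Hence an $\eta s$--singularity of $b+s\xi$ in $B(y_i)$ is a $2\eta s$--singularity of $h^i$.

We claim the following. \emph{Given $\xi_*,\gamma_1,\ldots,\gamma_{i-1}$ within these bounds, the probability that $\|\gamma_i\|_F\le n^3$ and $h^i$ has a $2\eta s$--singularity in $B(y_i)$ is at most $\eta^{1/2}$.} Applying the claim for $i=1,\ldots,m$ gives the bound $\eta^{m/2}+(m+1)e^{-n^5}\le\eta^{m/3}$, as required.

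To prove the claim, divide $[0,T]$ into intervals of length at most $\rho$. Fix one of them, with endpoint $\tau_0$. If the event can occur at a time in this interval, then $\|h^i_{\tau_0}(y_i)\|\le\poly\cdot\rho$ whenever $\|\gamma_i\|_F\le n^3$, because $s\le\rho$. In particular $(\tau_0,y_i)$ is a base point. Let $\psi$ and $\varphi$ be the maps of Section \ref{sec:local} for the system $h^i$.

In the chart at $y_i$ we have $\Gamma_i\gamma_i=p(z)(c+Lz)$, where $p(z)=P_i(y_i+z)^q$ and $c,L$ have independent standard Gaussian entries. Let $c',L'$ be their rows in $I$. The map $\psi$ does not depend on $c',L'$. For $|\tau-\tau_0|,\|u\|\le\sqrt\rho$, inequality (\ref{eq:psi}) gives $\|(u,\psi)\|\le\rho^{1/3}$. Therefore
\[
|p(u,\psi)|\ge(\theta/2)^q=\exp(-O(\ell\lambda^{t-1}))=\eta^{o(1)}.
\]
On this domain the map
\[
\Psi=\varphi/p(u,\psi)=\Psi_0+s'\big(c'+L'(u,\psi)\big)
\]
is holomorphic and bounded by $\eta^{-o(1)}$, and $\Psi_0$ does not depend on $c',L'$. Let $\tilde\Psi$ be its Taylor polynomial of degree $n^3$. For $|\tau-\tau_0|,\|u\|\le2\rho$, it approximates $\Psi$ and $D_u\Psi$ within $e^{-n^3}$, which is much less than $\eta s$.

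By (\ref{eq:red1}) and (\ref{eq:red2}), the singularity gives a real $\tau$ in our interval and a point $\|u\|\le2\rho$ at which
\[
\|\tilde\Psi\|\le\eps\quad\text{and}\quad\sigma_1(D_u\tilde\Psi)\le\eps,\qquad\text{where }\eps=\eta^{1-o(1)}s .
\]
Either $D_u\tilde\Psi$ is singular, or some entry of its inverse has modulus at least $1/(r\eps)$. In both cases there is an entry $(l,l')$ of $D_u\tilde\Psi$ that can be changed by at most $r\eps$ to make the matrix singular.

Fix $(l,l')$. Let $\chi$ be the coefficient of $u_{l'}$ in row $l$ of $L'$, and condition on all the entries of $c,L$ except $c'$ and $\chi$. Then $\tilde\Psi=\Phi+s'c'+s'\chi u_{l'}e_l$ for a fixed polynomial map $\Phi(\tau,u)$. Let $A\subset\C^r\times\C$ be the set of pairs $(\hat c,\hat\chi)$, $|\hat\chi|\le1$, such that
\[
u\longmapsto\Phi(\tau,u)+\hat c+\hat\chi u_{l'}e_l
\]
has a singular zero with $\|u\|\le2\rho$ for some real $\tau$ in our interval. We have shown that $s'(c',\chi)$ is within $\poly\cdot\eps$ of $A$.

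The set $A$ is simple. For fixed $(\tau,\hat\chi)$, the vector $-\hat c$ is a critical value of a polynomial map $\C^r\to\C^r$, so it lies in a complex hypersurface. Since $\tau$ is real,
\[
\dim A\le(2r-2)+2+1=2r+1 ,
\]
and $A$ has positive codimension in $\R^{2r+2}$. By Lemma \ref{lem:grid}(2), the probability is at most $k\cdot\poly\cdot\eps/s'=\eta^{1-o(1)}$. There are $r^2$ pairs $(l,l')$ and at most $T/\rho+1$ intervals, and both numbers are $\eta^{-o(1)}$. This proves the claim, and with it Theorem \ref{th:tool}. \qed

\begin{remark}
The exponent $2/3$ comes from item (1). Ruling out corank $r$ at the threshold $e^{-\ell}$, at all the zeros at once, requires $r^2\ell$ to exceed $n$. Up to logarithms, both the number of stages and the logarithm of the loss at each stage are $r+\ell$. Their product is least when $r$ and $\ell$ are about $n^{1/3}$.
\end{remark}

\end{document}
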